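\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[left=2.2cm,right=2.2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\inter}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\di}{\boldsymbol{d}}
\newcommand{\hh}{\boldsymbol{h}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\UU}{\boldsymbol{U}}
\newcommand{\VV}{\boldsymbol{V}}
\newcommand{\DD}{\boldsymbol{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Dinf}{\mathcal{D}_\infty}
\newcommand{\Ef}{E_{\rm free}}
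\newcommand{\Et}{E_{\rm tot}}
\newcommand{\pc}{\phi_{\rm cr}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}

\begin{document}

\title{\textsc{A Short Proof of Global Solvability for Two-Phase Complex Fluids with Quadratic Anchoring}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Navier-Stokes/Cahn-Hilliard/Ericksen-Leslie system for a polar liquid-crystalline emulsion with quadratic interfacial anchoring. Under a smallness condition on the anchoring, Bevilacqua and Giorgini proved that global weak solutions exist in two and three dimensions, and that they are unique and propagate regularity in two dimensions. We give a short, self-contained proof of their theorem. The solution is the limit of one sequence of ordinary differential equations, a Fourier-Galerkin scheme in which a convex barrier confines the concentration and the polarization. The anchoring is controlled by one elementary semiconvexity inequality for the free energy. This inequality gives the second-order estimate, the stability estimate behind uniqueness, and the regularity up to the initial time.
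\end{abstract}

\bigskip
\textbf{Mathematics Subject Classification (2020)}: 35D30, 35Q35, 76D03, 76T05

\textbf{Keywords}: Liquid-crystalline emulsion, quadratic anchoring, Galerkin method, convex barrier, semiconvexity

\tableofcontents

\section{Introduction}

A liquid-crystalline emulsion is a mixture of an ordinary fluid and a liquid crystal. When the two components separate, the rod-like molecules tend to lie along the interfaces that form. This effect, called anchoring, ties the shape of the droplets to the orientational order. Diffuse interface models of such mixtures were derived by Yue, Feng, Liu and Shen \cite{YFLS} and by Cates and Tjhung \cite{CT}. They couple the Model H for binary fluids \cite{Abels,GMT} with a Ginzburg-Landau version of the Ericksen-Leslie equations \cite{LL}, and the anchoring makes the coupling quasi-linear. The global theory for the system below is due to Bevilacqua and Giorgini \cite{BG}. Our purpose is to prove their main theorem by a much shorter route.

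\subsection{Mathematical formulation}

The unknowns are the velocity $\uu$, the pressure $p^\star$, the concentration difference $\phi\in[-1,1]$ and the polarization $\di\in\R^n$. The total energy is $\Et(\uu,\phi,\di)=\frac12\int_\Omega|\uu|^2\dd x+\Ef(\phi,\di)$, where
\begin{equation}\label{energy}
\Ef(\phi,\di)=\int_\Omega \frac\varepsilon2|\nabla\phi|^2+\frac\kappa2|\nabla\di|^2+\frac\beta2(\di\cdot\nabla\phi)^2+g(\phi,|\di|)\dd x,
\qquad
g(s,r)=\frac1\varepsilon\Psi(s)-\frac\alpha2(s-\pc)r^2+\frac\alpha4r^4 ,
\end{equation}
and $\Psi$ is the Flory-Huggins potential
\begin{equation}\label{FH}
\Psi(s)=F(s)-\frac{\Theta_0}2s^2,\qquad F(s)=\frac\Theta2\big((1+s)\ln(1+s)+(1-s)\ln(1-s)\big),\qquad s\in[-1,1].
\end{equation}
The variational derivatives of $\Ef$ are the chemical potential and the molecular field
\begin{equation}\label{muh}
\begin{aligned}
\mu&=-\varepsilon\Delta\phi+\frac1\varepsilon\Psi'(\phi)-\frac\alpha2|\di|^2-\beta\diver\big((\di\cdot\nabla\phi)\di\big),\\
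\hh&=-\kappa\Delta\di+\alpha|\di|^2\di-\alpha(\phi-\pc)\di+\beta(\di\cdot\nabla\phi)\nabla\phi .
\end{aligned}
\end{equation}
With the elastic stress $\sigma_{ij}=\varepsilon\,\partial_i\phi\,\partial_j\phi+\kappa\,\partial_i\di\cdot\partial_j\di+\beta(\di\cdot\nabla\phi)\,\partial_i\phi\,d_j$ and the symmetric gradient $D\uu$, the equations of motion are
\begin{equation}\label{system}
\left\{
\begin{aligned}
&\partial_t\uu+(\uu\cdot\nabla)\uu-\diver(\nu(\phi)D\uu)+\nabla p^\star=-\diver\sigma,\qquad \diver\uu=0,\\
&\partial_t\phi+\uu\cdot\nabla\phi=\Delta\mu,\\
&\partial_t\di+(\uu\cdot\nabla)\di=-\hh .
\end{aligned}\right.
\end{equation}

\subsection{Main result}

We work under the following hypotheses.
\begin{itemize}
\item[(A.1)] $\Omega$ is the torus $(-\pi,\pi)^n$, with $n=2$ or $n=3$.
\item[(A.2)] $\alpha,\beta,\varepsilon,\kappa>0$, $|\pc|<1$ and $0<\Theta<\Theta_0$.
\item[(A.3)] $\nu\in W^{1,\infty}(\R)$ and $0<\nu_*\le\nu\le\nu^*$.
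\item[(A.4)] $\Psi$ is the potential \eqref{FH}.
\item[(A.5)] The initial velocity has zero mean.
\end{itemize}
Let $E_0$ be the minimum of $g$ on $[-1,1]\times[0,\infty)$. The function spaces and the interpolation constants $C_\Omega$, $\widetilde C_\Omega$ are introduced in Section \ref{sec:notation}. In the statement, $L^q(X)$ means $L^q(0,\infty;X)$.

\begin{theorem}[{\cite[Theorem 1.1]{BG}}]\label{MR}
Assume {\rm(A.1)--(A.5)}. Let $\uu_0\in\dot L^2_\sigma$ and $\phi_0,\di_0\in H^1\cap L^\infty$, with $\|\phi_0\|_\infty\le1$ and $|\overline{\phi_0}|<1$. Set $\Dinf=\max\{\|\di_0\|_\infty,\sqrt{1-\pc}\}$, and suppose that either
\begin{equation}\label{key1}
\min\{\varepsilon,\kappa\}>3^{\frac34}\beta\, C_\Omega^2\,\Dinf^{\frac32},
\end{equation}
or
\begin{equation}\label{key2}
n=2\quad\text{and}\quad \min\{\varepsilon,\kappa\}>3^{\frac34}\beta\,\widetilde C_\Omega^2\,\Dinf\,
\frac{\big(\Et(\uu_0,\phi_0,\di_0)-(2\pi)^nE_0\big)^{\frac12}}{\varepsilon^{\frac14}\kappa^{\frac14}} .
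\end{equation}
Then there is a quintuple $(\uu,\phi,\di,\mu,\hh)$ with the following properties.
\begin{itemize}
\item[\rm(i)] Almost everywhere $|\phi|<1$ and $|\di|\le\Dinf$. Moreover,
\begin{gather*}
\uu\in L^\infty(\dot L^2_\sigma)\cap L^2(\dot H^1_\sigma),\qquad
\partial_t\uu\in L^{4/n}_{\rm uloc}((\dot H^1_\sigma)'),\\
\phi,\di\in L^\infty(H^1)\cap L^2_{\rm uloc}(H^2),\qquad \partial_t\phi\in L^2((H^1)'),\\
\mu\in L^2_{\rm uloc}(H^1),\qquad \nabla\mu,\hh\in L^2(L^2),\qquad \Psi'(\phi)\in L^2_{\rm uloc}(L^p),
\end{gather*}
for $p=6$ if $n=3$, and for every $p\in[2,\infty)$ if $n=2$.

\item[\rm(ii)] The relations \eqref{muh} and $\partial_t\di+(\uu\cdot\nabla)\di=-\hh$ hold a.e.\ in $\Omega\times(0,\infty)$. For a.e.\ $t>0$ and all $\vv\in\dot H^1_\sigma$, $v\in H^1$,
\begin{align}
&\langle\partial_t\uu,\vv\rangle+((\uu\cdot\nabla)\uu,\vv)+(\nu(\phi)D\uu,D\vv)=-(\phi\nabla\mu,\vv)+((\nabla\di)^T\hh,\vv),\label{weak-u}\\
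&\langle\partial_t\phi,v\rangle+(\uu\cdot\nabla\phi,v)+(\nabla\mu,\nabla v)=0.\label{weak-phi}
\end{align}

\item[\rm(iii)] $(\uu,\phi,\di)(0)=(\uu_0,\phi_0,\di_0)$.

\item[\rm(iv)] For $s=0$ and for a.e.\ $s>0$, and for every $t\ge s$,
\begin{equation}\label{EI}
\Et(\uu,\phi,\di)(t)+\int_s^t\|\sqrt{\nu(\phi)}D\uu\|^2+\|\nabla\mu\|^2+\|\hh\|^2\dd\tau\le\Et(\uu,\phi,\di)(s).
\end{equation}
If $n=2$, equality holds for all $0\le s\le t$.
\end{itemize}
If $n=2$, the following also hold.
\begin{itemize}
\item[\rm(v)] There is only one weak solution, that is, only one quintuple satisfying {\rm(i)--(iii)}.
\item[\rm(vi)] Let $\uu_0\in\dot H^1_\sigma$, $\phi_0,\di_0\in H^2$ and $-\varepsilon\Delta\phi_0+\frac1\varepsilon\Psi'(\phi_0)-\beta\diver((\di_0\cdot\nabla\phi_0)\di_0)\in H^1$. Then, for every $p\in[2,\infty)$,
\begin{equation}\label{strong}
\begin{gathered}
\uu\in L^\infty(\dot H^1_\sigma)\cap L^2_{\rm uloc}(\dot H^2_\sigma),\qquad \partial_t\uu\in L^2_{\rm uloc}(\dot L^2_\sigma),\\
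\phi\in L^\infty(H^2),\qquad\partial_t\phi\in L^2(H^1),\qquad\Psi'(\phi)\in L^\infty(L^p),\qquad\mu\in L^\infty(H^1),\\
\di\in L^\infty(H^2)\cap L^2_{\rm uloc}(W^{2,p}),\qquad \partial_t\di,\ \hh\in L^\infty(L^2)\cap L^2_{\rm uloc}(H^1).
\end{gathered}
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Three misprints of \cite{BG} are corrected above. The exponent $4/n$ appears there as $4/d$. The sign of $\hh$ is reversed in one line of the statement, and we keep the sign of \eqref{muh} throughout. Finally, $\Theta$ is introduced in \cite{BG} as a positive parameter, but the list of assumptions reads $0\le\Theta$. For $\Theta=0$ the theorem is false. Indeed, if $\Theta_0>\varepsilon^2$, then $\uu=\di=\mathbf 0$, $\phi=\frac12{\rm e}^{(\Theta_0/\varepsilon-\varepsilon)t}\cos x_1$ is a solution that leaves $[-1,1]$. For $n=2$ there is no other solution with this datum, by the argument of Section \ref{sec:uniq}, in which $[-1,1]$ may then be replaced by any compact interval.
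\end{remark}

The only proof of Theorem \ref{MR} known to us is the original one. It rests on an $H^2$ estimate for $(\phi,\di)$ that requires the pointwise bounds $|\phi|\le1$ and $|\di|\le\Dinf$, which an ordinary Galerkin scheme does not preserve. In \cite{BG} the Cahn-Hilliard equation is regularized by a $4$-Laplacian and a viscous term, and the three equations are solved separately. That construction uses two Schauder fixed point arguments, six limit procedures, and second-order regularity theory for operators of $p$-Laplace type. Part (vi) is derived there from a priori estimates, with the approximation left out.

The present proof has one limit procedure and no fixed point argument. It is based on three observations.
\begin{itemize}
\item A convex barrier added to the energy imposes both pointwise bounds on a Fourier-Galerkin scheme. Being convex, it does not disturb the estimates. In the limit it leaves a multiplier on the set $\{|\di|=\Dinf\}$, and the equation for $\di$, read on that set, shows that the multiplier is zero.
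\item The free energy lies above its tangent planes up to one explicit error term (Lemma \ref{tangent}). Comparing a function with its spatial translates gives the $H^2$ estimate. Comparing two solutions gives a stability estimate, which serves for both uniqueness and regularity.
\item The same inequality, based at a datum as in (vi), shows that the energy initially drops at most linearly in time. Hence the same Galerkin sequence proves (vi), and the initial chemical potential never has to be approximated.
\end{itemize}
The argument also shows that, for $n=2$, every weak solution in the theorem has the regularity \eqref{strong} on $(\tau,\infty)$ for each $\tau>0$.

Several ingredients come from earlier work. The remainder term in \eqref{second} and its absorption under \eqref{key1} or \eqref{key2} are the key idea of \cite{BG}; we reach that term by Nirenberg's method of translations \cite{Nirenberg}. The weak norms and the treatment of the viscosity in Section \ref{sec:uniq} come from Giorgini, Miranville and Temam \cite{GMT} and from \cite{BG}, and our higher-order functional is a variant of theirs. The last step of the uniqueness proof is Yudovich's \cite{Yudovich}. Discretizations that keep $|\phi|<1$ go back to Copetti and Elliott \cite{CE}; see \cite{MPGGP} for a spectral scheme for the nonlocal equation. Treating singular potentials by convexity and variational inequalities is classical \cite{KNP,AW,MZ}. The third observation adapts a familiar property of gradient flows issued from the domain of a subdifferential \cite{Brezis}.

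\section{Notation and function spaces}\label{sec:notation}

All functions are periodic in space. We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\Omega)$, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and product of $L^2$. The mean of $f$ is $\overline f$, and $((\nabla\di)^T\hh)_i=\partial_i\di\cdot\hh$. As in \cite{BG}, $\|f\|_{H^1}^2=\|f\|^2+\|\nabla f\|^2$ and $\|f\|_{H^2}^2=\|f\|^2+\|\Delta f\|^2$. The spaces $\dot L^2_\sigma$ and $\dot H^k_\sigma$ consist of the divergence-free fields with zero mean. A function belongs to $L^q_{\rm uloc}(X)$ if its norms in $L^q(t,t+1;X)$, $t\ge0$, are bounded. On the torus, $\|f-\overline f\|\le\|\nabla f\|$, $\|\nabla^2f\|=\|\Delta f\|$, and $2\|D\uu\|^2=\|\nabla\uu\|^2$ if $\diver\uu=0$.

We abbreviate
\[
z=(\phi,\di),\qquad m=(\mu,\hh),\qquad w=\di\cdot\nabla\phi ,
\]
and denote a difference of two states by $Z=(\Phi,\DD)$. If $\overline f=0$ and $\overline\Phi=0$, we set
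\[
\|f\|_*=\|\nabla(-\Delta)^{-1}f\|,\qquad |Z|_*^2=\|\Phi\|_*^2+\|\DD\|^2,\qquad\text{so that}\qquad \|Z\|^2\le|Z|_*\|Z\|_{H^1}.
\]
The letters $c,C$ denote positive constants that may depend on the parameters and the initial data, but not on time or on the Galerkin index $N$.

Let $C_\Omega$ and $\widetilde C_\Omega$ be any constants such that, for scalar $f$,
\begin{equation}\label{interp}
\|\nabla f\|_4\le C_\Omega\|f\|_\infty^{\frac12}\|f\|_{H^2}^{\frac12}\quad(n=2,3),\qquad
\|f\|_4\le\widetilde C_\Omega\|f\|^{\frac12}\|f\|_{H^1}^{\frac12}\quad(n=2).
\end{equation}
The constants of \cite{BG} are admissible. Summing over components, the first inequality holds for $\R^n$-valued $f$ with the constant $n^{1/4}C_\Omega\le\sqrt2\,C_\Omega$, and the second holds for vector-valued $f$ with the same constant. For $\overline f=0$ we also use $\|f\|_4\le C\|f\|^{1/4}\|\nabla f\|^{3/4}$ and, when $n=2$, the Agmon and Trudinger inequalities
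\begin{equation}\label{AT}
\|f\|_\infty\le C\|f\|^{\frac12}\|\Delta f\|^{\frac12},\qquad \|f\|_p\le C\sqrt p\,\|\nabla f\|\quad(2\le p<\infty),
\end{equation}
with $C$ independent of $p$. Three further standard facts will be needed.
\begin{itemize}
\item The Aubin-Lions-Simon lemma \cite[Corollary 4]{Simon}. Let $X_0\Subset X\subset X_1$ be Banach spaces, and let $\partial_tf_k$ be bounded in $L^r(0,T;X_1)$ with $r>1$. If $f_k$ is bounded in $L^2(0,T;X_0)$, it is precompact in $L^2(0,T;X)$. If it is bounded in $L^\infty(0,T;X_0)$, it is precompact in $C([0,T];X)$.
\item The gradient of a $W^{1,1}_{\rm loc}$ function vanishes a.e.\ on each level set \cite[Lemma 7.7]{GT}.
\item The Calder\'on-Zygmund estimate $\|f\|_{W^{2,p}}\le C_p(\|\Delta f\|_p+\|f\|_p)$, for $1<p<\infty$.
\end{itemize}
Lastly, $F$ is continuous, convex and non-negative, and $F'(s)\to\pm\infty$ as $s\to\pm1$. If $F'(\phi)$ and a derivative $\partial\phi$ are square integrable, then $\partial F(\phi)=F'(\phi)\partial\phi$. To see this, differentiate $F(\theta\phi)$ and let $\theta\uparrow1$, using $|F'(\theta\phi)|\le|F'(\phi)|$.

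\section{Global existence of weak solutions}\label{sec:exist}

We first add a barrier to the energy and prove the inequality on which the estimates rely. We then solve the Galerkin system and pass to the limit.

\subsection{The regularized energy}

Define a compact convex set and a barrier for it by
\[
\K=\{(\phi,\di)\in\R\times\R^n:\ |\phi|\le1,\ |\di|\le\Dinf\},\qquad
B(z)=(1-\phi^2)^{-3}+(\Dinf^2-|\di|^2)^{-3}.
\]
The function $B\ge1$ is smooth and convex in $\inter\K$, and equals $+\infty$ on $\partial\K$. We split $g(\phi,|\di|)=W^0(z)+Q(z)$, where $W^0(z)=F(\phi)/\varepsilon$ and $Q$ is a polynomial. We set $\Ef^0=\Ef$ and, for $\eta>0$,
\[
W^\eta=W^0+\eta B,\qquad \Ef^\eta(z)=\Ef(z)+\eta\int_\Omega B(z)\dd x .
\]
The variational derivative of $\Ef^\eta$ is $m^\eta(z)=L(z)+\nabla W^\eta(z)$, where
\[
L(z)=\big(-\varepsilon\Delta\phi-\beta\diver(w\di),\ -\kappa\Delta\di+\beta w\nabla\phi\big)+\nabla Q(z).
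\]
Thus \eqref{muh} says that $m=m^0(z)$.

We call $z$ \emph{admissible} if it belongs to $H^1$ and takes values in $\K$. For admissible $z\in H^2$, \eqref{interp} gives
\begin{equation}\label{Lbound}
\|\nabla z\|_4^2+\|L(z)\|\le C(1+\|z\|_{H^2}).
\end{equation}
If admissible functions converge strongly (weakly) in $H^1$, then the corresponding $w$ converge strongly (weakly) in $L^2$, and the integrals of $g$ converge. Hence, on admissible functions, $\Ef$ is strongly continuous and weakly sequentially lower semicontinuous.

\begin{lemma}\label{tangent}
Let $\eta\ge0$, and let $z,z'$ be admissible, with $z\in H^2$ and $\nabla W^\eta(z)\in L^2$. Then, with $Z=(\Phi,\DD)=z'-z$,
\begin{equation}\label{tan}
\Ef^\eta(z')\ge\Ef^\eta(z)+(m^\eta(z),Z)+\frac\varepsilon2\|\nabla\Phi\|^2+\frac\kappa2\|\nabla\DD\|^2+\beta\int_\Omega w\,\DD\cdot\nabla\Phi\dd x-C\|Z\|^2 .
\end{equation}
If moreover $n=2$ and $\overline\Phi=0$, then
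\begin{equation}\label{tan2}
\Ef^\eta(z')\ge\Ef^\eta(z)+(m^\eta(z),Z)+c\|Z\|_{H^1}^2-C\big(1+\|\nabla\phi\|_4^4\big)|Z|_*^2 .
\end{equation}
The constants do not depend on $\eta$, $z$ or $z'$.
\end{lemma}

\begin{proof}
The two Dirichlet integrals expand exactly. The function $W^\eta$ is convex, and $\nabla^2Q$ is bounded on $\K$. For the anchoring term, with $w'=\di'\cdot\nabla\phi'$,
\[
\tfrac12(w')^2-\tfrac12w^2\ge w(w'-w)=w\,(\DD\cdot\nabla\phi+\di\cdot\nabla\Phi)+w\,\DD\cdot\nabla\Phi .
\]
After an integration by parts, the terms linear in $Z$ add up to $(m^\eta(z),Z)$. This proves \eqref{tan}. If $n=2$, the integral in \eqref{tan} is bounded in modulus by
\[
\Dinf\|\nabla\phi\|_4\|\DD\|_4\|\nabla\Phi\|\le C\|\nabla\phi\|_4|Z|_*^{\frac12}\|Z\|_{H^1}^{\frac32}.
\]
Since $\|Z\|^2\le|Z|_*\|Z\|_{H^1}$, Young's inequality gives \eqref{tan2}.
\end{proof}

\subsection{Global solutions to a finite-dimensional problem}

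Let $V_N$ be the space of real trigonometric polynomials, scalar or vector-valued, of degree at most $N$ in each variable. Let $P_N$ and $\Pi_N$ be the $L^2$ projections onto $V_N$ and $V_N\cap\dot L^2_\sigma$. Both commute with derivatives. With the Fej\'er kernel $k_N\in V_N$ and the point $z_c=(\overline{\phi_0},\mathbf 0)\in\inter\K$, put
\[
S_Ny=\Big(1-\frac1N\Big)k_N*y+\frac1Nz_c .
\]
Then $S_Ny\to y$ in $L^2$ if $y\in L^2$, and in $H^1$ if $y\in H^1$. The kernel is non-negative and has integral one. So, if $y$ takes values in $\K$, then $S_Ny$ takes values in the compact set $\K_N=(1-\frac1N)\K+\frac1Nz_c\subset\inter\K$. We choose $\eta_N=(N\max_{\K_N}B)^{-1}\le1$, so that
\begin{equation}\label{small}
\eta_NB(S_Ny)\le\frac1N\qquad\text{for every measurable }y:\Omega\to\K .
\end{equation}

We look for $\uu(t)\in V_N\cap\dot L^2_\sigma$ and $z(t)\in V_N$, with $\uu(0)=\Pi_N\uu_0$ and $z(0)=S_Nz_0$, such that
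\begin{equation}\label{Gal}
\left\{
\begin{aligned}
&\partial_t\uu=\Pi_N\big[\diver(\nu(\phi)D\uu)-(\uu\cdot\nabla)\uu-\phi\nabla\mu+(\nabla\di)^T\hh\big],\\
&\partial_t\phi+P_N(\uu\cdot\nabla\phi)=\Delta\mu,\qquad \partial_t\di+P_N((\uu\cdot\nabla)\di)=-\hh,\\
&m=(\mu,\hh)=P_NL(z)+\xi,\qquad \xi=P_N\nabla W^{\eta_N}(z).
\end{aligned}\right.
\end{equation}
The index $N$ is dropped from the unknowns until we pass to the limit. We write
\[
E_N(t)=\frac12\|\uu\|^2+\Ef^{\eta_N}(z),\qquad I(t)=\|\nabla\uu\|^2+\|\nabla\mu\|^2+\|\hh\|^2,\qquad R(t)=1+I(t).
\]
By \eqref{small}, $E_N(0)\to\Et(\uu_0,z_0)$. By convexity, every $y\in V_N$ with values in $\inter\K$ satisfies
\begin{equation}\label{convex}
\int_\Omega W^{\eta_N}(z)\dd x+(\xi,y-z)\le\int_\Omega W^{\eta_N}(y)\dd x .
\end{equation}

\begin{proposition}\label{prop}
System \eqref{Gal} has a solution on $[0,\infty)$ such that $z$ takes values in $\inter\K$, $\overline\phi=\overline{\phi_0}$, and
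\begin{equation}\label{EN}
\ddt E_N+\|\sqrt{\nu(\phi)}D\uu\|^2+\|\nabla\mu\|^2+\|\hh\|^2=0 .
\end{equation}
In time, $\uu$ is of class $C^1$ and $z$ of class $C^2$. For all large $N$ and all $t\ge0$,
\begin{gather}
\|\uu\|+\|z\|_{H^1}\le C,\qquad\int_0^\infty I\dd t\le C,\label{est1}\\
\|z\|_{H^2}^2+\|\nabla z\|_4^4+\|\mu\|_{H^1}^2\le CR,\label{est2}\\
\|\partial_t\phi\|_*^2\le CI,\qquad\|\partial_t\uu\|_*+|\partial_tz|_*\le CR^{\frac34}.\label{est3}
\end{gather}
\end{proposition}

\begin{proof}
\textbf{Step 1: Energy identity and global existence.}
Let $\mathcal O_N$ be the open set of those $z\in V_N$ whose values all lie in $\inter\K$. For $z\in\mathcal O_N$, \eqref{Gal} is an ordinary differential equation with a locally Lipschitz right-hand side, so it has a local $C^1$ solution. Since $\partial_tz$ is a smooth function of $(\uu,z)$, $z$ is $C^2$. The mean of $\phi$ is constant. When we test the three equations with $\uu$, $\mu$ and $\hh$, the transport terms cancel the two forces, and we get \eqref{EN}. Consequently
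\begin{equation}\label{coercive}
\frac12\|\uu\|^2+\frac\varepsilon2\|\nabla\phi\|^2+\frac\kappa2\|\nabla\di\|^2+\eta_N\int_\Omega B(z)\dd x+c\int_0^tI\dd\tau\le E_N(0)-(2\pi)^nE_0=:\mathcal E_N .
\end{equation}
The admissible $z\in V_N$ with $\eta_N\int_\Omega B(z)\dd x\le\mathcal E_N$ form a compact set, by Fatou's lemma. This set lies in $\mathcal O_N$: if $z(x_0)\in\partial\K$, then, $z$ being Lipschitz, $B(z(x))$ is at least a positive multiple of $|x-x_0|^{-3}$, which is not integrable for $n\le3$. So the solution is global and \eqref{est1} holds.

\medskip\noindent
\textbf{Step 2: The $H^2$ estimate.}
The translates $z'=z(\cdot\pm se_k)$ belong to $V_N$ and have the same energy as $z$. Apply \eqref{tan} to both, add, divide by $s^2$, let $s\to0$ and sum over $k$. The result is
\begin{equation}\label{second}
\varepsilon\|\Delta\phi\|^2+\kappa\|\Delta\di\|^2\le(\nabla\mu,\nabla\phi)-(\hh,\Delta\di)+C\|\nabla z\|^2-2\beta\sum_{k=1}^n\int_\Omega w\,\partial_k\di\cdot\nabla\partial_k\phi\dd x .
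\end{equation}
Let $a^2=\|\Delta\phi\|^2+\|\phi\|_{H^1}^2$, $b^2=\|\Delta\di\|^2+\|\di\|_{H^1}^2$ and $\Lambda=\min\{\varepsilon,\kappa\}/(3^{3/4}\beta)$. We claim that, for large $N$,
\[
\Dinf\|\nabla\phi\|_4\|\nabla\di\|_4\le\sqrt2\,\Lambda\,(ab)^{\frac12}.
\]
Under \eqref{key1} this follows from the first inequality in \eqref{interp}. Under \eqref{key2} it follows from the second one, because $\sqrt{\varepsilon\kappa}\,\|\nabla\phi\|\|\nabla\di\|\le\mathcal E_N$ by \eqref{coercive}, and $\mathcal E_N\to\Et(\uu_0,z_0)-(2\pi)^nE_0$. Since $a^{3/2}b^{1/2}\le\frac14 3^{3/4}(a^2+b^2)$, the last term in \eqref{second} is at most
\[
2\beta\,\Dinf\|\nabla\phi\|_4\|\nabla\di\|_4\|\Delta\phi\|\le2\sqrt2\,\beta\Lambda\,a^{\frac32}b^{\frac12}\le\frac{\min\{\varepsilon,\kappa\}}{\sqrt2}(a^2+b^2).
\]
We absorb it and use \eqref{est1} and Young's inequality to get $\|z\|_{H^2}^2\le CR$. By \eqref{Lbound}, also $\|\nabla z\|_4^4+\|L(z)\|^2\le CR$.

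\medskip\noindent
\textbf{Step 3: The mean of $\mu$.}
By Step 2 and the last line of \eqref{Gal}, $\|\xi-(\overline\mu,\mathbf0)\|\le CR^{1/2}$. Fix $\theta\in(|\overline{\phi_0}|,1)$ and take the constants $y=(\pm\theta,\mathbf0)$ in \eqref{convex}. Since $W^{\eta_N}\ge0$ and $W^{\eta_N}(y)\le C$, we obtain $\overline\mu\,(\pm\theta-\overline{\phi_0})\le CR^{1/2}$ for both signs. This completes \eqref{est2}.

\medskip\noindent
\textbf{Step 4: Time derivatives.}
From \eqref{Gal}, $|\phi|\le1$ and $H^1\subset L^4$,
\begin{equation}\label{compare}
\begin{gathered}
\|\partial_t\phi-\Delta\mu\|_*\le\|\uu\|,\qquad\|\partial_t\di+\hh\|\le\|\uu\|_4\|\nabla\di\|_4,\\
\|\partial_t\uu\|_*\le C\big(\|\nabla\uu\|+\|\uu\|_4^2+\|\nabla\mu\|+\|\nabla\di\|_4\|\hh\|\big).
\end{gathered}
\end{equation}
As $\|\Delta\mu\|_*=\|\nabla\mu\|$, $\|\uu\|_4\le CR^{3/8}$ and $\|\nabla\di\|_4\le CR^{1/4}$, \eqref{est3} follows.
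\end{proof}

\subsection{Global existence of weak solutions: the limit \texorpdfstring{$N\to\infty$}{N to infinity}}

\begin{proof}[Proof of Theorem \ref{MR} - Existence of weak solutions]
\textbf{Step 1: Compactness.}
By \eqref{est1}--\eqref{est3} and the Aubin-Lions-Simon lemma, a subsequence satisfies, for every $T>0$,
\begin{align*}
&\uu_N\to\uu\ \text{ in }L^2(0,T;L^2)\cap C([0,T];(H^1)'),&&\uu_N\rightharpoonup\uu\ \text{ in }L^2(0,T;H^1),\\
&z_N\to z\ \text{ in }L^2(0,T;H^1)\cap C([0,T];L^2)\text{ and a.e.},&&m_N\rightharpoonup m\ \text{ in }L^2(0,T;H^1\times L^2).
\end{align*}
By \eqref{est1}, $(\uu_N,z_N)(t)\rightharpoonup(\uu,z)(t)$ in $L^2\times H^1$ for every $t$, and the limit is weakly continuous in that space. It satisfies (iii), and $z$ takes values in $\K$. The bounds in (i) pass to the limit, except for three that are proved below: $|\phi|<1$, the bound on $\Psi'(\phi)$, and the bound on $\partial_t\uu$ for $n=2$.

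Each product in the three evolution equations pairs a strongly and a weakly convergent sequence in $L^2(\Omega\times(0,T))$. So \eqref{weak-u}, \eqref{weak-phi} and $\partial_t\di+(\uu\cdot\nabla)\di=-\hh$ hold against trigonometric polynomials, and then in the sense of (ii) by density. Also $\partial_t\di\in L^{4/3}(0,T;L^2)$. Likewise $L(z_N)\to L(z)$ in distributions, hence weakly in $L^2(\Omega\times(0,T))$ by \eqref{Lbound}. Therefore
\[
\xi_N\rightharpoonup\xi=(\xi^\phi,\xi^d):=m-L(z)\qquad\text{in }L^2(\Omega\times(0,T)).
\]
To obtain \eqref{muh} we must show that $\xi=(F'(\phi)/\varepsilon,\mathbf0)$.

\medskip\noindent
\textbf{Step 2: Removal of the barrier.}
Let $y:\Omega\times(0,T)\to\K$ be measurable. Insert $S_Ny(t)$ in \eqref{convex} and integrate in time. By \eqref{small} and the continuity of $W^0$ on $\K$,
\begin{equation}\label{VI}
\limsup_{N\to\infty}\int_0^T\!\!\int_\Omega\eta_NB(z_N)\dd x\dd t+\int_0^T\!\!\int_\Omega W^0(z)+\xi\cdot(y-z)-W^0(y)\dd x\dd t\le0 .
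\end{equation}
The choice $y=z$ gives
\begin{equation}\label{Bzero}
\eta_NB(z_N)\to0\qquad\text{in }L^1(\Omega\times(0,T)).
\end{equation}
Next let $y$ be a constant, from a countable dense subset of $\K$, on an arbitrary measurable set, and $y=z$ elsewhere. We find that, at a.e.\ point $(x,t)$,
\[
W^0(z)+\xi\cdot(y-z)\le W^0(y)\qquad\text{for all }y\in\K .
\]
Varying the first component of $y$, we see that $\varepsilon\xi^\phi$ is a subgradient of $F$ at $\phi$. As $F$ has none at $\pm1$, we get $|\phi|<1$ and $\xi^\phi=F'(\phi)/\varepsilon$. Varying the second component, we get
\begin{equation}\label{normal}
\Dinf|\xi^d|\le\xi^d\cdot\di .
\end{equation}
Thus $\xi^d=\mathbf0$ where $|\di|<\Dinf$. Almost everywhere on the level set $\{|\di|^2=\Dinf^2\}$, the derivatives $\partial_t|\di|^2$ and $\nabla|\di|^2$ vanish, and hence so does $\Delta|\di|^2$. There we have $\di\cdot\hh=-\frac12(\partial_t+\uu\cdot\nabla)|\di|^2=0$ and $-\di\cdot\Delta\di=|\nabla\di|^2$. Multiplying the second component of $m=L(z)+\xi$ by $\di$, we obtain
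\[
0=\kappa|\nabla\di|^2+\beta w^2+\alpha\Dinf^2\big(\Dinf^2-\phi+\pc\big)+\xi^d\cdot\di .
\]
Since $\Dinf^2\ge1-\pc$, this forces $\xi^d\cdot\di\le0$. By \eqref{normal}, $\xi^d=\mathbf0$ on the level set too, and (ii) is proved.

\medskip\noindent
\textbf{Step 3: Energy inequality.}
By \eqref{Bzero} and the strong convergences of Step 1, a further subsequence satisfies $E_N(s)\to\Et(\uu,z)(s)$ for a.e.\ $s$. We already know this for $s=0$. Integrate \eqref{EN} over $(s,t)$ and discard the barrier at time $t$. Weak lower semicontinuity then gives \eqref{EI}. The equality for $n=2$ is proved in Section \ref{sec:strong}.

\medskip\noindent
\textbf{Step 4: Further regularity.}
For $\theta\in(0,1)$ and $p\ge2$, test the equation for $\mu$ with $|F'(\theta\phi)|^{p-2}F'(\theta\phi)$. This is a non-decreasing Lipschitz function of $\phi$, so the term $-\diver(\varepsilon\nabla\phi+\beta w\di)$ gives a non-negative contribution. Using $F'(\phi)F'(\theta\phi)\ge F'(\theta\phi)^2$ and H\"older's inequality, and letting $\theta\uparrow1$, we find
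\begin{equation}\label{Fp}
\|F'(\phi)\|_p\le C(1+\|\mu\|_p)\le C_p(1+\|\mu\|_{H^1})
\end{equation}
for the exponents $p$ in (i). This is the required bound on $\Psi'(\phi)$.

Finally, let $e$ be the integrand in \eqref{energy}. Whenever $z\in H^2$ is admissible and $F'(\phi)\in L^2$, the product and chain rules give $\mu\nabla\phi+(\nabla\di)^T\hh=\nabla e-\diver\sigma$ in $L^1$. So \eqref{weak-u} can be written as
\begin{equation}\label{stress}
\langle\partial_t\uu,\vv\rangle+(\nu(\phi)D\uu,D\vv)=(\uu\otimes\uu+\sigma,\nabla\vv),\qquad\vv\in\dot H^1_\sigma .
\end{equation}
If $n=2$, then $\|\uu\otimes\uu+\sigma\|\le C(\|\nabla\uu\|+\|z\|_{H^2})$ by \eqref{interp}. Hence $\partial_t\uu\in L^2_{\rm uloc}((\dot H^1_\sigma)')$.
\end{proof}

\section{Uniqueness of weak solutions in two dimensions}\label{sec:uniq}

From now on $n=2$. The next estimate will be used again in Section \ref{sec:strong}.

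\begin{lemma}\label{stab}
Let $(\uu_i,z_i,m_i)$, $i=1,2$, be two weak solutions, or two solutions of \eqref{Gal} with the same $N$, such that $\overline{\phi_1}=\overline{\phi_2}$. Set $\UU=\uu_1-\uu_2$, $Z=z_1-z_2$ and $\varrho=1+\sum_{i=1}^2(\|\uu_i\|_4^4+\|\nabla z_i\|_4^4)$. Then, for every $\delta>0$,
\begin{equation}\label{stability}
\ddt|Z|_*^2+c\|Z\|_{H^1}^2\le\delta\|\UU\|^2+C_\delta\,\varrho\,|Z|_*^2 ,
\end{equation}
with $c$ independent of $\delta$.
\end{lemma}

\begin{proof}
By \eqref{interp}, $\varrho$ is locally integrable in time. In particular $\partial_t\di_i\in L^2(0,T;L^2)$. We may therefore test the differences of the equations for $\phi$ and $\di$ with $(-\Delta)^{-1}\Phi$ and $\DD$. In the Galerkin case these functions lie in $V_N$, so in both cases
\begin{align*}
\frac12\ddt|Z|_*^2+(m_1-m_2,Z)&=\big(\uu_1\Phi+\UU\phi_2,\nabla(-\Delta)^{-1}\Phi\big)-((\UU\cdot\nabla)\di_2,\DD)\\
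&\le C\varrho^{\frac14}|Z|_*\|Z\|_{H^1}+C\varrho^{\frac14}\|\UU\|\,|Z|_*^{\frac12}\|Z\|_{H^1}^{\frac12}.
\end{align*}
Adding \eqref{tan2} for the pairs $(z_1,z_2)$ and $(z_2,z_1)$ gives $(m_1-m_2,Z)\ge2c\|Z\|_{H^1}^2-C\varrho|Z|_*^2$. Young's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MR} - Uniqueness]
Take two weak solutions with the same initial data; the constants in this proof may depend on their norms. By \eqref{weak-phi}, $\overline\Phi=0$. Set
\[
\VV=(-\Delta)^{-1}\UU\in\dot H^2_\sigma,\qquad H=\|\UU\|_*^2+|Z|_*^2,\qquad J=\|\UU\|^2+\|Z\|_{H^1}^2 .
\]
Both $H$ and $J$ are bounded, and $\|\nabla\VV\|_4+\|\DD\|_4\le C(HJ)^{1/4}$. Since $\diver D\VV=-\frac12\UU$, an integration by parts gives
\[
(\nu(\phi_1)D\UU,D\VV)=\frac12(\nu(\phi_1)\UU,\UU)-\big(\UU,D\VV\,\nabla(\nu(\phi_1))\big).
\]
Moreover, $|\sigma_1-\sigma_2|\le C(r|\nabla Z|+r^2|\DD|)$ with $r=|\nabla z_1|+|\nabla z_2|$. We test the difference of the equations \eqref{stress} with $\VV$ and obtain
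\begin{align*}
\frac12\ddt\|\UU\|_*^2+\frac{\nu_*}2\|\UU\|^2
&\le C\Big(\varrho^{\frac14}\big(\|\UU\|+\|\nabla Z\|\big)+\varrho^{\frac12}\|\DD\|_4\Big)\|\nabla\VV\|_4+C\int_\Omega|\Phi||\nabla\uu_2||\nabla\VV|\dd x\\
&\le C(\varrho H)^{\frac14}J^{\frac34}+C(\varrho H)^{\frac12}J^{\frac12}+C\int_\Omega|\Phi||\nabla\uu_2||\nabla\VV|\dd x .
\end{align*}
For $p>4$, H\"older's inequality and \eqref{AT} bound the last integral by
\[
\|\Phi\|_p\|\nabla\uu_2\|\,\|\nabla\VV\|^{1-\frac4p}\|\nabla\VV\|_4^{\frac4p}\le C\sqrt p\,J^{\frac12}\|\nabla\uu_2\|\,H^{\frac12-\frac2p},
\]
with $C$ independent of $p$. Add \eqref{stability} with $\delta=\nu_*/4$, and absorb $J$ by Young's inequality. Since $H$ is bounded, we arrive at
\[
\ddt H\le p\,A\,H^{1-\frac4p},\qquad A=C\big(\varrho+\|\nabla\uu_2\|^2\big)\in L^1_{\rm loc}([0,\infty)).
\]
Suppose that $H(s)=0$. Differentiating $(H+\delta)^{4/p}$, integrating from $s$ to $t$ and letting $\delta\downarrow0$ gives $H(t)\le(4\int_s^tA\dd\tau)^{p/4}$. Letting $p\to\infty$, we get $H(t)=0$ as long as $4\int_s^tA\dd\tau<1$. Starting from $s=0$, finitely many such steps cover any bounded interval. So $(\uu,z)$ is unique, and \eqref{muh} determines $m$.
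\end{proof}

\section{Global strong solutions and regularity in two dimensions}\label{sec:strong}

We return to the Galerkin solutions of Proposition \ref{prop}, with the same initial values as before. By Section \ref{sec:uniq}, their limit is the only weak solution.

\begin{proof}[Proof of Theorem \ref{MR} - Strong solutions and energy equality]
\textbf{Step 1: A higher-order differential inequality.}
For a solution of \eqref{Gal}, set
\[
Y=\|\nabla\uu\|^2+|\partial_tz|_*^2,\qquad G=\|\Delta\uu\|^2+\|\partial_t\uu\|^2+\|\partial_tz\|_{H^1}^2 .
\]
Since $\|\uu\|\le C$ and $\|\uu\|^2\le I$, we have $\|\uu\|_4^4\le CR$ and $\|\uu\|^2R\le CI$. By \eqref{interp} and \eqref{est2},
\[
\|\uu\|_4^2\|\nabla\di\|_4^2\le C\|\nabla\uu\|\,\|\uu\|R^{\frac12}\le C\|\nabla\uu\|\,I^{\frac12}.
\]
Hence \eqref{compare} gives $Y\le CI$ and $I\le CY+C(YI)^{1/2}$, that is,
\begin{equation}\label{equiv}
cI\le Y\le CI .
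\end{equation}
In the same way, by \eqref{AT},
\[
\|\nabla((\uu\cdot\nabla)\di)\|\le\|\nabla\uu\|_4\|\nabla\di\|_4+\|\uu\|_\infty\|\Delta\di\|\le C\|\Delta\uu\|^{\frac12}(RI)^{\frac14},
\]
and the equation for $\di$ yields
\begin{equation}\label{hH1}
\|\hh\|_{H^1}^2\le C(G+RI).
\end{equation}

Apply Lemma \ref{stab} to the solution and its time shift by $s$, divide by $s^2$ and let $s\downarrow0$. Since $\uu$ is $C^1$ and $z$ is $C^2$, we get
\begin{equation}\label{dz}
\ddt|\partial_tz|_*^2+c\|\partial_tz\|_{H^1}^2\le\delta\|\partial_t\uu\|^2+C_\delta RI .
\end{equation}
Next, write the momentum equation as
\[
\partial_t\uu=\Pi_N\Big[\frac12\nu(\phi)\Delta\uu+\ff\Big],\qquad
\ff=D\uu\,\nabla(\nu(\phi))-(\uu\cdot\nabla)\uu-\phi\nabla\mu+(\nabla\di)^T\hh .
\]
Testing with $-\Delta\uu$ and using $\|\partial_t\uu\|\le C\|\Delta\uu\|+\|\ff\|$, we find
\begin{equation}\label{du}
\ddt\|\nabla\uu\|^2+c\big(\|\Delta\uu\|^2+\|\partial_t\uu\|^2\big)\le C\|\ff\|^2 .
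\end{equation}
By \eqref{est2}, \eqref{interp} and \eqref{hH1},
\[
\|\ff\|^2\le CR^{\frac12}\big(\|\nabla\uu\|_4^2+\|\hh\|_4^2\big)+CI\le C(RI)^{\frac12}\big(\|\Delta\uu\|+\|\hh\|_{H^1}\big)+CI\le C(RI)^{\frac12}G^{\frac12}+CRI .
\]
We add \eqref{du} to \eqref{dz} with $\delta$ small. Since $R\le C(1+Y)$ by \eqref{equiv}, we obtain
\[
\ddt(1+Y)+cG\le CI\,(1+Y).
\]
Recall that $\int_0^\infty I\dd t\le C$. Apply Gronwall's lemma from a time $s\in(0,\tau)$ and average over $s$. By \eqref{equiv},
\begin{equation}\label{main}
\sup_{t\ge\tau}R(t)+\int_\tau^\infty G\dd t\le CM_N(\tau),\qquad\text{where}\quad M_N(\tau)=\frac1\tau\int_0^\tau R\dd t .
\end{equation}

\medskip\noindent
\textbf{Step 2: Regularity for positive times.}
Let $M(\tau)=\limsup_{N}M_N(\tau)$, which is at most $1+C/\tau$. By \eqref{main}, \eqref{est2}, \eqref{equiv}, \eqref{hH1} and weak lower semicontinuity, the weak solution satisfies
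\begin{gather*}
\uu,\mu\in L^\infty(\tau,\infty;H^1),\qquad z\in L^\infty(\tau,\infty;H^2),\qquad\partial_t\di,\hh\in L^\infty(\tau,\infty;L^2),\\
\Delta\uu,\partial_t\uu\in L^2(\tau,\infty;L^2),\qquad\partial_tz,\hh\in L^2(\tau,\infty;H^1).
\end{gather*}
Then \eqref{Fp} bounds $\Psi'(\phi)$ in $L^\infty(\tau,\infty;L^p)$. Also, \eqref{muh} and the Calder\'on-Zygmund estimate give
\[
\|\di\|_{W^{2,p}}\le C_p\big(1+\|\hh\|_p+\|\nabla\phi\|_{2p}^2\big)\le C_p\big(1+\|\hh\|_{H^1}+\|\phi\|_{H^2}^2\big).
\]
Thus \eqref{strong} holds on $(\tau,\infty)$, with bounds that depend on $\tau$ only through an upper bound for $M(\tau)$.

\medskip\noindent
\textbf{Step 3: Regularity up to the initial time.}
Let the data be as in (vi). It suffices to show that $M(\tau)\le C$ for all $\tau>0$. The hypotheses and \eqref{Lbound} give $F'(\phi_0)\in L^2$ and $m^0(z_0)\in H^1\times L^2$. So we may use \eqref{tan2} with $\eta=0$, base point $z_0$ and $Z=z_N(\tau)-z_0$. Here $\overline\Phi=0$, $|Z|_*\le C$ and $|(m^0(z_0),Z)|\le C|Z|_*$. For the kinetic energy,
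\[
\frac12\|\uu_N(\tau)\|^2\ge\frac12\|\uu_0\|^2-\|\nabla\uu_0\|\,\|\uu_N(\tau)-\uu_0\|_* .
\]
As the barrier is non-negative, it follows that
\[
\Et(\uu_0,z_0)-E_N(\tau)\le C\big(\|\uu_N(\tau)-\uu_0\|_*+|z_N(\tau)-z_0|_*\big).
\]
The initial values and the initial energies converge. Hence \eqref{EN} and \eqref{est3} give, as $N\to\infty$,
\[
\int_0^\tau R\dd t\le\tau+C\big(E_N(0)-E_N(\tau)\big)\le o(1)+\tau+C\int_0^\tau R^{\frac34}\dd t\le o(1)+C\tau+\frac12\int_0^\tau R\dd t .
\]
Therefore $M(\tau)\le C$, and (vi) follows from Step 2 as $\tau\downarrow0$.

\medskip\noindent
\textbf{Step 4: Energy equality.}
Return to general data. By Step 2, on every interval $[\tau,T]$ with $\tau>0$ we have $(\uu,z)\in H^1(\tau,T;L^2\times H^1)$. Moreover, $\partial_tw=\partial_t\di\cdot\nabla\phi+\di\cdot\nabla\partial_t\phi$ is square integrable, and $\partial_tF(\phi)=F'(\phi)\partial_t\phi$ is integrable. So $\Et(\uu,z)$ is absolutely continuous on $[\tau,T]$, with derivative $(\uu,\partial_t\uu)+(m,\partial_tz)$. Testing the equations with $\uu$, $\mu$ and $\hh$ gives equality in \eqref{EI} for $0<s\le t$. Finally, the energy is continuous at time zero: it is upper semicontinuous there by \eqref{EI} with $s=0$, and lower semicontinuous because $(\uu,z)$ is weakly continuous. The equality thus extends to $s=0$, and the proof of Theorem \ref{MR} is complete.
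\end{proof}

\end{document}
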